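\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,a4}

\def\C{{\mathbb C}}
\def\AA{{\cal A}}
\def\OO{{\cal O}}
\def\D{\widetilde{D}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}
 {\begin{trivlist} \item[\hskip \labelsep {\bf Proof.}]}
 {\hfill$\Box$\end{trivlist}}
\newenvironment{lproof}[1]
 {\begin{trivlist} \item[\hskip \labelsep {\bf Proof (#1).}]}
 {\hfill$\Box$\end{trivlist}}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Mond's Inequality for Corank 1 Singularities\\ in Higher Codimension}
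\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mond's conjecture bounds the $\AA_e$-codimension of a germ from $\C^n$ to $\C^{n+1}$ by its image Milnor number. Houston raised the problem of extending this comparison to corank $1$ multi-germs from $\C^n$ to $\C^p$ for all $n<p$. We solve the problem for $p\geq n+2$. If the multiple point spaces have positive dimension, then the codimension is at most $\sum_k(p-n)^{m-k}\mu_k^{alt}$, where $m$ is the multiplicity and the $\mu_k^{alt}$ are the alternating Milnor numbers. This bound is attained, and so the inequality with all coefficients equal to $1$ is false. For arbitrary multiplicity, the image Milnor number $\mu_I$ bounds the codimension exactly when $p-n$ divides $p$. The bound is then a constant times $\mu_I^{(n+1)(p-n)/p}$, and this exponent is optimal. In the other dimensions we obtain the optimal exponent after adding to $\mu_I$ the length of one multiple point space.
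\end{abstract}

\section{Introduction}

For an isolated complete intersection singularity of positive dimension, the number of parameters in a miniversal deformation is at most the number of vanishing cycles, \cite{gr80,ls}. The counterpart for a finitely $\AA$-determined germ $f:(\C^n,\underline{z})\to(\C^{n+1},0)$ is Mond's inequality
\begin{equation}\label{mond}
\tau(f)\leq\mu_I(f),
\end{equation}
where $\tau(f)$ is the $\AA_e$-codimension and $\mu_I(f)$ is the image Milnor number. It was proved for $n\leq 2$ in \cite{djvs,vancyc,wires}, and recently for corank $1$ mono-germs with $n=3$ by Rim\'anyi, \cite{rim}.

Following Goryunov and Mond \cite{gomo}, Houston \cite{hou} defined $\mu_I$ for corank $1$ multi-germs in all dimensions $n<p$. It is the total reduced Betti number of the image of a stable perturbation, and is a sum of alternating Milnor numbers $\mu_k^{alt}$ of the multiple point spaces. The last remark of \cite{hou} proposes to extend Mond's inequality to this setting.\footnote{The inequalities in the arXiv version of that remark are printed with their two sides interchanged. We read them in the direction of Mond's conjecture, which the remark quotes.} The suggested route is to express $\tau(f)$ as the sum of the symmetric Tjurina numbers $\tau_k$ of the multiple point spaces, and then to compare $\tau_k$ with $\mu_k^{alt}$, assuming that none of these spaces has dimension zero.

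Little has been established for $p>n+1$. Gim\'enez Conejero \cite{gc} found, in certain dimensions, unstable germs with $\mu_I=0$; these have multiple point spaces of negative expected dimension and so lie outside Houston's class. There are also estimates of $\tau(f)$ for special families with $p\geq 2n$, see \cite{rr}. We know of no earlier general bound.

In this paper we find the correct form of the inequality. Put $c=p-n$, and let $m$ be the dimension of the local algebra of $f$. After recalling the multiple point spaces in Section~\ref{mps}, we filter the $\AA_e$-normal space in Section~\ref{filt} and obtain $\tau(f)\leq\sum c^{m-k}\tau_k$. Section~\ref{hodge} proves that $\tau_k\leq\mu_k^{alt}$ in positive dimension, by making the argument of Looijenga and Steenbrink equivariant. For Houston's class this gives
\[
\tau(f)\leq\sum_{k=2}^m c^{m-k}\mu_k^{alt}(f),
\]
which is Theorem~\ref{linear}. Equality occurs for every admissible $n$, $p$ and $m$. It follows that (\ref{mond}) holds throughout the class if and only if $p=n+1$ or $2p\geq 3n$.

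Section~\ref{general} removes the hypothesis on the multiple point spaces. Here the case $c\geq2$ differs in kind from the one considered by Mond, since no linear bound exists. With $\kappa=\lceil p/c\rceil$, Theorem~\ref{main} gives
\[
\tau(f)\leq C(n,p)\,\bigl(\mu_I(f)+\lambda(f)\bigr)^{(n+1)/\kappa},
\]
where $\lambda(f)$ is the length of the space of unordered $\kappa$-tuple points. The exponent is optimal for every pair of dimensions, even among mono-germs. The term $\lambda(f)$ can be omitted precisely when $c$ divides $p$. For $p\geq 2n$ the method applies in any corank. Some questions which remain are collected in the final section.

\section{Multiple point spaces}
\label{mps}

Unless stated otherwise, $f:(\C^n,\underline{z})\to(\C^p,0)$, $n<p$, is a finitely $\AA$-determined multi-germ with $s$ branches, each of corank at most $1$. We write
\[
c=p-n,\qquad \OO=\OO_{\C^p,0},\qquad A=\OO_{\C^n,\underline{z}},\qquad m=\dim A/f^*{\mathfrak m}\,A ,
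\]
and call $m$ the {\em multiplicity}. The normal space $N(f)=\theta(f)/(tf(\theta_n)+\omega f(\theta_p))$ is an $\OO$-module of dimension $\tau(f)$. For the general theory see \cite{book}.

Take general linear coordinates $(x,Y_0,\dots,Y_c)$ on $\C^p$, with $x\in\C^{n-1}$. We may regard the source as the germ of $\C^{n-1}\times\C$ along $\{0\}\times S$, where $S\subset\C$ has $s$ elements, and write $f(x,y)=(x,f_0,\dots,f_c)$. The source is then the subspace of $\C^p\times\C$ defined by the components of
\[
P=(P_0,\dots,P_c),\qquad P_a=f_a(x,y)-Y_a.
\]
The orders of $f_0(0,y)$ at the points of $S$ add up to $m$. By Weierstrass preparation and division we can replace the generators $P_0,\dots,P_c$ by polynomials $W,G_1,\dots,G_c\in\OO[y]$, with $W$ monic of degree $m$. Thus
\[
A=\OO[y]/(W,G_1,\dots,G_c).
\]
Let $P'=\partial P/\partial y$ and $\theta_pP=\{\xi(P):\xi\in\theta_p\}$. Using $tf(\partial/\partial x_i)$ to remove the first $n-1$ components of $\theta(f)$, we get
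\begin{equation}\label{normal}
N(f)=A^{c+1}/(AP'+\theta_pP).
\end{equation}

Put $Q_k=(y-y_1)\cdots(y-y_k)$. The {\em $k$th multiple point space} $\D^k(f)$ is the subspace of $(\C^p\times\C^k,\{0\}\times S^k)$ on which $Q_k$ divides every $P_a$. Its equations are the $k(c+1)$ coefficients of the remainder of $P$ modulo $Q_k$, and these are $S_k$-invariant. The constant coefficients eliminate $Y$, and the others are the Vandermonde equations of \cite{hou,mm}. The ring of $\D^k(f)$ is the quotient of $\OO[y_1,\dots,y_k]$ by the coefficients of the remainders of $W$ and the $G_a$. It is free of rank $k!$ over its ring of invariants, which we denote by $H_k$. The space is empty exactly when $k>m$, and its expected dimension is
\[
n_k=p-kc.
\]

We use the theorem of Marar and Mond \cite{mm} in the multi-germ form of \cite{hou}. A finite corank $1$ germ is finitely $\AA$-determined if and only if, for $k\leq m$, the space $\D^k(f)$ is an isolated complete intersection singularity (ICIS) of dimension $n_k$ when $n_k\geq0$, and lies over $0\in\C^p$ when $n_k<0$. In the first case a stabilisation of $f$ smooths $\D^k(f)$ through invariant equations.

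If $n_k>0$, then $\mu_k^{alt}(f)$ is the dimension of the alternating part of the middle cohomology of this smoothing. If $n_k=0$, then $\dim H_k$ is the number of $k$-tuple points of a stable perturbation, and $\mu_k^{alt}(f)=\dim H_k-\binom{s}{k}$. In these terms Houston's image Milnor number is
\begin{equation}\label{mui}
\mu_I(f)=\sum_{k=2}^{d(f)}\mu_k^{alt}(f)+\binom{s-1}{d(f)},\qquad d(f)=\min\{m,\lfloor p/c\rfloor\},
\end{equation}
see Section 3 of \cite{hou} and Section 3 of \cite{gc}.

\begin{definition}
Let $T_k$ be the $S_k$-invariant part of the cokernel, over $\OO_{\D^k(f)}$, of the Jacobian matrix of the equations of $\D^k(f)$. The {\em $k$th symmetric Tjurina number} is $\tau_k=\dim T_k$.
\end{definition}
Note that $T_1=0$, as the source is non-singular.

\begin{lemma}\label{tk}
Let $Z_k=H_k[y]/(Q_k)$, which is an $A$-algebra. Then
\[
T_k=Z_k^{c+1}/(Z_kP'+H_k\theta_pP).
\]
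\end{lemma}
\begin{proof}
Write $P=Q_kB+\rho$, with $\rho$ of degree less than $k$ in $y$. Taking invariants is exact, so $T_k$ is the quotient of $Z_k^{c+1}$ by the derivatives of $\rho$ along invariant vector fields. Such a field is a combination of elements of $\theta_p$ with invariant coefficients, plus a field $v=\sum_ig(y_i)\partial/\partial y_i$, where $g$ is a polynomial with invariant coefficients.

For $\xi\in\theta_p$ we have $\xi(\rho)\equiv\xi(P)$ modulo $Q_k$. Also
\[
v(Q_k)=-\sum_i g(y_i)\frac{Q_k}{y-y_i}\equiv-gQ_k'\pmod{Q_k},
\]
so $v(P)=0$ gives $v(\rho)\equiv gQ_k'B$. The coefficients of $\rho$ vanish in $H_k$, and hence $Q_k'B=P'$ in $Z_k^{c+1}$.
\end{proof}

The next lemma is standard, cf.\ \cite{gp}.

\begin{lemma}\label{wedge}
Let $R$ be a $\C$-algebra and $I\subseteq R[y]$ an ideal. Then $\Lambda^k_R(R[y]/I)$ is isomorphic to the quotient of $R[y_1,\dots,y_k]^{S_k}$ by the coefficients of the remainders of elements of $I$ modulo $Q_k$. In particular, $H_k\cong\Lambda^k_\OO A$.
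\end{lemma}
\begin{proof}
Dividing $\det(g_i(y_j))$ by the Vandermonde determinant identifies $\Lambda^kR[y]$ with the symmetric polynomials. The image of $I\wedge\Lambda^{k-1}R[y]$ comes from antisymmetrising the ideal generated by $I(y_1)$, so it is an ideal. The image of $g_1\wedge\dots\wedge g_k$ is also the determinant of the coefficients of the remainders of the $g_i$. For $g_1\in I$ this lies in the stated ideal, and suitable monomials $g_2,\dots,g_k$ give each of its generators.
\end{proof}

\section{A filtration of the normal space}
\label{filt}

The following theorem links the deformations of $f$ to those of its multiple point spaces. For $c=1$ the relation between these spaces and the Fitting ideals of $A$ is studied in \cite{am,klu}. We filter $N(f)$ in a corresponding way.

\begin{theorem}\label{filtration}
There are $\OO$-submodules $0=M_0\subseteq M_1\subseteq\dots\subseteq M_m=N(f)$ such that
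\begin{enumerate}
\item $M_k/M_{k-1}$ is a quotient of the direct sum of $c^{m-k}$ copies of $T_k$;
\item $\Fitt_k^\OO(A)\cdot N(f)\subseteq M_k$.
\end{enumerate}
\end{theorem}

Adding dimensions gives the replacement for the sum formula suggested in \cite{hou}.

\begin{corollary}\label{sum}
We have $\tau(f)\leq\sum_{k=2}^mc^{m-k}\tau_k$.
\end{corollary}

\begin{lproof}{of Theorem \ref{filtration}}
Let $R$ be the splitting algebra of $W$, that is, $\OO[y_1,\dots,y_m]$ modulo the coefficients of $W-Q_m$. Let $\Delta$ be the Vandermonde determinant of $y_1,\dots,y_m$ and $s_i$ the transposition $(i,i+1)$. The divided difference operators
\[
\partial_i=\frac{1-s_i}{y_i-y_{i+1}},\qquad
\partial=\frac1\Delta\sum_{\sigma\in S_m}\sign(\sigma)\sigma
\]
are linear over the symmetric polynomials. They therefore induce $\OO$-linear maps $\partial_i:R\to R$ and $\partial:R\to\OO$, which we apply to $R[y]^{c+1}$ coefficient by coefficient. We have
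\begin{equation}\label{adjoint}
\partial\circ\sigma=\sign(\sigma)\partial,\qquad
\partial(a\,\partial_ib)=\partial(b\,\partial_ia),\qquad \partial\Delta=m!.
\end{equation}

Fix $k$, and put $l=m-k$ and $\Gamma=S_k\times S_l$. For $\alpha=(\alpha_{k+1},\dots,\alpha_m)\in\{1,\dots,c\}^l$ let $e_\alpha$ be the corresponding basis vector of $(\C^c)^{\otimes l}$, and put
\[
G_\alpha=\prod_{j>k}G_{\alpha_j}(y_j)\in R.
\]
Using (\ref{normal}), define
\[
\varphi_k:(\C^c)^{\otimes l}\otimes R[y]^{c+1}\to N(f),\qquad
\varphi_k(e_\alpha\otimes u)=[\partial(G_\alpha u)],
\]
and let $M_k$ be the image. Absorbing one factor of $G_\alpha$ into $u$ shows that $M_{k-1}\subseteq M_k$. As $\partial$ is surjective, $M_m=N(f)$.

Represent $P'$ and the elements of $\theta_pP$ by vectors in $\OO[y]^{c+1}$. We evaluate $\varphi_k$ on three kinds of element $u$.

First, let $u=gP'$ with $g\in R[y]$, or $u=g\,\xi(P)$ with $g\in R$. Then $\partial(G_\alpha u)$ is $\partial(G_\alpha g)P'$ or $\partial(G_\alpha g)\xi(P)$. Both vanish in $N(f)$.

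Second, let $u$ be a multiple of $Q_k$. Since $y-y_j$ divides $G_a(y_j)-G_a(y)$, we have
\[
G_\alpha Q_k\in(W,G_1,\dots,G_c)R[y].
\]
The map $\partial$ is $\OO[y]$-linear, so $\varphi_k(e_\alpha\otimes u)=0$. For $k=0$ we have $Q_0=1$, and this shows that $M_0=0$.

Third, let $J\subseteq R$ be the ideal generated by the coefficients of the remainders of the $G_a$ modulo $Q_k$, and let $u\in JR[y]^{c+1}$. By Newton's interpolation formula, $J$ is generated by the divided differences
\[
\partial_j\partial_{j+1}\cdots\partial_{k-1}G_a(y_k),\qquad 1\leq j\leq k,\quad 1\leq a\leq c.
\]
For $i<k$ the operator $\partial_i$ commutes with multiplication by $G_\alpha$. So, for $w\in R[y]^{c+1}$, (\ref{adjoint}) gives
\[
\partial\bigl(G_\alpha\, w\;\partial_j\cdots\partial_{k-1}G_a(y_k)\bigr)
=\partial\bigl(G_a(y_k)\,G_\alpha\;\partial_{k-1}\cdots\partial_jw\bigr).
\]
The class of the right-hand side lies in $M_{k-1}$.

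Now $\C[y_1,\dots,y_m]$ is the tensor product of its $\Gamma$-invariants with the regular representation $\C[\Gamma]$, and $R/J$ is defined by $\Gamma$-invariant equations. The invariant ring of $R/J$ is generated over $\OO$ by the coefficients of two monic polynomials $Q_k$ and $Q^*$, subject to $W=Q_kQ^*$ and $Q_k\mid G_a$. Eliminating $Q^*$ identifies it with $H_k$. Hence $R/J\cong\C[\Gamma]\otimes H_k$. By Lemma~\ref{tk} and the three cases above, $\varphi_k$ induces a surjection
\[
(\C^c)^{\otimes l}\otimes\C[\Gamma]\otimes T_k\to M_k/M_{k-1}.
\]
Let $\Gamma$ act diagonally, with $S_l$ permuting the factors $\C^c$. Then $\varphi_k\circ\sigma=\sign(\sigma)\varphi_k$, so the alternating part of the source already maps onto the target. The sign representation occurs $c^l$ times in $(\C^c)^{\otimes l}\otimes\C[\Gamma]$. This proves (i).

For (ii), let $\langle g,h\rangle$ be the coefficient of $y^{m-1}$ in the remainder of $gh$ modulo $W$. This is a perfect pairing on $\OO[y]/(W)$. Therefore $\Fitt_k(A)$ is generated by the $l\times l$ determinants $\det\langle y^{i_q},g_r\rangle$, where each $g_r$ has the form $y^bG_a$. Treating the $y_j$ as indeterminates, we have $\langle g,h\rangle=\sum_jg(y_j)h(y_j)/W'(y_j)$. Let $\Delta'$ and $\Delta''$ be the Vandermonde determinants of the first $k$ and the last $l$ variables. Then $\prod_{j>k}W'(y_j)=\pm\Delta\Delta''/\Delta'$, and the Cauchy--Binet formula gives
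\[
\det\langle y^{i_q},g_r\rangle
=\pm\frac1{k!}\,\partial\left(\Delta'\,\frac{\det(y_{k+r}^{i_q})}{\Delta''}\,\prod_{r=1}^lg_r(y_{k+r})\right).
\]
The quotient by $\Delta''$ is a polynomial, so this identity specialises to $R$. Each generator of $\Fitt_k(A)$ thus has the form $\partial(G_\alpha v)$ with $v\in R$. Finally, $\partial(G_\alpha v)u=\partial(G_\alpha vu)$ for $u\in\OO[y]^{c+1}$.
\end{lproof}

\section{Symmetric Tjurina numbers and alternating Milnor numbers}
\label{hodge}

The comparison of $\tau_k$ with $\mu_k^{alt}$ is anticipated, without proof, in \cite{hou}.

\begin{theorem}\label{taumu}
If $n_k>0$, then $\tau_k\leq\mu_k^{alt}(f)$.
\end{theorem}

Both sides are sums over the $S_k$-orbits of points of $\D^k(f)$ lying over $0$. It is therefore enough to apply the following proposition at one point of each orbit, with $G$ the isotropy group. For trivial $G$ it is the theorem of Greuel \cite{gr80} and Looijenga--Steenbrink \cite{ls}. We follow their method and keep track of the group.

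\begin{proposition}
Let a finite group $G$ act on $\C^N$ by permuting coordinates. Let $(X,0)\subset(\C^N,0)$ be an ICIS of dimension $d\geq1$, defined by invariant functions $h_1,\dots,h_r$, $r=N-d$. Let $X_t$ be the Milnor fibre of a one-parameter smoothing by invariant equations. Write $[M]$ for the multiplicity of the sign character in a representation $M$. Then
\[
\dim (T^1_X)^G\leq[H^d(X_t;\C)].
\]
\end{proposition}
\begin{proof}
Let ${\cal X}$ be the total space of the smoothing, $U=X\setminus\{0\}$ and $\Omega^j=\Omega^j_{X,0}$. We use two results of Greuel \cite{gr75}. The module $\Omega^j$ has depth at least $d-j$ for $j\leq d$. The module $\Omega^d_{{\cal X}/\C,0}/d\Omega^{d-1}_{{\cal X}/\C,0}$ is free over $\C\{t\}$, and is the stalk of a coherent sheaf whose fibre at $t\neq0$ is $H^d(X_t;\C)$. Its isotypical summands are then free too, so
\begin{equation}\label{greuel}
[H^d(X_t;\C)]=[\Omega^d/d\Omega^{d-1}].
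\end{equation}

The dualising module $\omega$ is freely generated by $\omega_0=dz_1\cdots dz_N/dh_1\cdots dh_r$, on which $G$ acts by the sign. Put
\[
\omega'=\{\iota_\xi\omega_0:\xi\in\Der\OO_X\}\cong\Der\OO_X\otimes\omega.
\]
If $\xi(h)=Bh$, then $d\iota_\xi\omega_0=({\rm div}\,\xi-{\rm tr}\,B)\omega_0$. Hence $d\omega'\subseteq\omega$.

Let $C^0$ and $C^1$ be the Eagon--Northcott and Buchsbaum--Rim complexes of the Jacobian map $\Theta=\OO_X^N\to\OO_X^r$. They end in
\[
\Lambda^{r+1}\Theta\otimes(\OO_X^r)^*\to\Lambda^r\Theta\to\OO_X,
\qquad
\Lambda^{r+2}\Theta\otimes(\OO_X^r)^*\to\Lambda^{r+1}\Theta\to\Theta\to\OO_X^r.
\]
After tensoring with $\omega$, the first map displayed in each is the usual presentation of $\Omega^d$, respectively $\Omega^{d-1}$. On ${\cal X}$ the maximal minors of the relative Jacobian vanish at most at $0$, which has codimension $N-r+1$. So the corresponding complexes on ${\cal X}$ are resolutions of modules of finite length, \cite[Theorem A2.10]{eis}. On such a module the kernel and cokernel of $t$ are isomorphic representations. Thus $H_1(C^i)\cong H_0(C^i)$ as representations, and $H_j(C^i)=0$ for $j\geq2$. This has two consequences.
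\begin{enumerate}
\item The kernel and cokernel of $\Omega^d\to\omega$ are isomorphic finite-dimensional representations.
\item The map $\Omega^{d-1}\to\omega'$ is injective, and $[\omega'/\Omega^{d-1}]=\dim(T^1_X)^G$.
\end{enumerate}
Let $Z_0\subseteq\Omega^{d-1}$ and $Z\subseteq\omega'$ be the closed forms. Comparing the indices of the maps $d:\Omega^{d-1}/Z_0\to\Omega^d$ and $d:\omega'/Z_0\to\omega$, and using (\ref{greuel}), we find
\[
[H^d(X_t;\C)]-\dim(T^1_X)^G=[\omega/d\omega']-[Z/Z_0].
\]
It remains to show that the right-hand side is non-negative.

Suppose that $d=1$. Then $Z$ consists of locally constant functions on $U$, so $Z/Z_0$ embeds in $\widetilde{H}^0(U;\C)$. Taking residues on the branches maps $\omega/d\omega'$ onto the space of tuples with sum zero. This is isomorphic to $\widetilde{H}^0(U;\C)$ as a representation, and we are done.

Suppose that $d\geq2$. The depth estimate gives $H^0(U,\Omega^{d-2})=\Omega^{d-2}$, and $H^q(U,\Omega^j)=0$ for $q\geq1$ and $j+q\leq d-2$. The spectral sequence of the holomorphic de Rham complex of $U$ then shows that $Z/d\Omega^{d-2}$ embeds in $H^{d-1}(U;\C)$.

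Take an equivariant resolution $\widehat{X}\to X$ with normal crossing exceptional divisor $E$. By \cite{steen}, $H^*(U)$ has a natural mixed Hodge structure with
\[
\Gr_F^aH^{a+b}(U)=H^b(E,\Omega^a_{\widehat{X}}(\log E)\otimes\OO_E),
\]
and $H^{d-1}(U)$ has weights at most $d-1$. Closed holomorphic $(d-1)$-forms on $U$ extend to $\widehat{X}$, by \cite[Corollary 1.4]{vss}. Hence the image of $Z$ lies in $F^{d-1}H^{d-1}(U)$. By the bound on the weights, the complex conjugate of this subspace meets $F^1$ trivially, and so embeds in $H^{d-1}(E,\OO_E)$. The sign character is real, so Serre duality gives
\[
[Z/Z_0]\leq[H^{d-1}(E,\OO_E)]=[H^0(E,\omega_E)]=[F^dH^d(U)].
\]
Finally, $H^1(\widehat{X},\Omega^d_{\widehat{X}})=0$ by Grauert--Riemenschneider vanishing. Every element of $H^0(E,\omega_E)$ therefore lifts to a logarithmic $d$-form on $\widehat{X}$, which defines an element of $\omega$. So the image of $\omega/d\omega'\to H^d(U;\C)$ contains $F^dH^d(U)$, as required.
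\end{proof}

\section{Multiple point spaces of positive dimension}

All the non-empty multiple point spaces of $f$ have positive dimension if and only if $mc<p$. This is the class considered by Houston.

\begin{theorem}\label{linear}
Suppose that $f:(\C^n,\underline{z})\to(\C^p,0)$, $n<p$, is a finitely $\AA$-determined corank $1$ multi-germ of multiplicity $m$, with $m(p-n)<p$. Then
\[
\tau(f)\leq\sum_{k=2}^m(p-n)^{m-k}\mu_k^{alt}(f).
\]
For every such $n$, $p$ and $m\geq2$ there is a quasihomogeneous multi-germ for which equality holds and every summand is positive. Hence no coefficient can be lowered.
\end{theorem}

\begin{corollary}
The inequality $\tau(f)\leq\mu_I(f)$ holds for all these germs in dimensions $(n,p)$ if and only if $p=n+1$ or $2p\geq3n$.
\end{corollary}
\begin{proof}
Here $s\leq m=d(f)$, so $\mu_I=\sum\mu_k^{alt}$. Every coefficient is $1$ if and only if $c=1$ or $m\leq2$. The value $m=3$ is admissible if and only if $3c<p$, that is, $2p<3n$.
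\end{proof}

\begin{lproof}{of Theorem \ref{linear}}
The inequality follows from Corollary~\ref{sum} and Theorem~\ref{taumu}.

For the example we use a multi-germ of inclusions of submanifolds $X_i=h_i^{-1}(0)$, where $h_i:\C^p\to\C^c$ is a submersion. For such a germ,
\begin{equation}\label{imm}
N(f)=\Bigl(\bigoplus_i\OO_{X_i}^c\Bigr)\Big/\{(\xi(h_i))_i:\xi\in\theta_p\},
\end{equation}
and $\D^k(f)$ consists of $k!$ freely permuted copies of each $X_I=\bigcap_{i\in I}X_i$ with $|I|=k$.

Take coordinates $u,v_3,\dots,v_m\in\C^c$, $w\in\C^{c-1}$ and $z\in\C^{p-mc+1}$ on $\C^p$. Let $q$ be the sum of the squares of all the components of $v_3,\dots,v_m,z$, and put
\[
h_1=u,\qquad h_2=u-(w,q),\qquad h_i=v_i\quad(3\leq i\leq m).
\]
If $I\supseteq\{1,2\}$, then $X_I$ is an $A_1$ singularity of dimension $n_{|I|}$. All the other intersections are transverse. So $f$ is finitely $\AA$-determined, $\mu_k^{alt}=\tau_k=\binom{m-2}{k-2}$, and the right-hand side of the inequality is $(c+1)^{m-2}$.

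The algebra
\[
B=\OO\Big/\Bigl((u,w,z)+\sum_{i\geq3}(v_i)^2\Bigr)
\]
also has dimension $(c+1)^{m-2}$. Send $(a_1,\dots,a_m)\in\bigoplus\OO_{X_i}^c$ to
\[
(a_1-a_2)_c-2\sum_{i\geq3}v_i\cdot a_i\in B,
\]
where the subscript $c$ denotes the last component. This map is well defined, because $q$ and the ideals $(v_i)^2$ vanish in $B$, and it is surjective. It sends $(\xi(h_i))_i$ to $2z\cdot\xi(z)=0$. Hence $\tau(f)\geq(c+1)^{m-2}$.
\end{lproof}

\begin{example}
With $c=2$ and $m=3$ we get a tri-germ from $\C^5$ to $\C^7$ with $\tau(f)=3$ and $\mu_I(f)=\tau_2+\tau_3=2$. So both the inequality and the sum formula proposed in \cite{hou} fail for a quasihomogeneous germ in the nice dimensions.
\end{example}

\section{Arbitrary multiplicity}
\label{general}

Let $\kappa=\lceil p/c\rceil=1+\lceil n/c\rceil$. This is the least $k$ with $n_k\leq0$, so
\[
\lambda(f)=\dim H_\kappa=\frac1{\kappa!}\dim\OO_{\D^\kappa(f)}
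\]
is finite. Reducing $H_\kappa\cong\Lambda^\kappa A$ modulo the maximal ideal of $\OO$ gives
\begin{equation}\label{lambdam}
\lambda(f)\geq\binom m\kappa.
\end{equation}
In this section $C$ denotes positive constants which depend only on $n$ and $p$.

\begin{theorem}\label{main}
Let $p\geq n+2$, and let $f:(\C^n,\underline{z})\to(\C^p,0)$ range over the finitely $\AA$-determined corank $1$ multi-germs.
\begin{enumerate}
\item We have
\[
\tau(f)\leq C\,m^{n+1-\kappa}\bigl(\mu_I(f)+\lambda(f)\bigr)
\quad\mbox{and}\quad
\tau(f)\leq C\bigl(\mu_I(f)+\lambda(f)\bigr)^{(n+1)/\kappa}.
\]
\item If $p-n$ divides $p$, then $\tau(f)\leq C\,\mu_I(f)^{(n+1)(p-n)/p}$.
\item If $p-n$ does not divide $p$, then $\tau(f)$ is unbounded among the germs with $\mu_I(f)=1$.
\item None of the exponents in (i) and (ii) can be lowered, even for mono-germs.
\end{enumerate}
\end{theorem}

For $n\geq2$ and $c\geq2$ we have $\kappa\leq n$, which gives the following.

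\begin{corollary}
If $n\geq2$ and $p\geq n+2$, then there is no constant $C$ such that $\tau(f)\leq C\mu_I(f)$ for all finitely $\AA$-determined corank $1$ mono-germs.
\end{corollary}

The coefficients in Corollary~\ref{sum} grow exponentially with $m$, so they cannot give (i). We shall instead bound the multiplicity of an ideal which annihilates $N(f)$.

Write $e(I)$ for the Samuel multiplicity of an ideal of finite colength in $\OO_n=\OO_{\C^n,0}$, with $e(\OO_n)=0$. We use
\begin{equation}\label{lech}
\dim\OO_n/I\leq e(I)\leq n!\dim\OO_n/I,\qquad e(IJ)^{1/n}\leq e(I)^{1/n}+e(J)^{1/n}.
\end{equation}
The second of these three inequalities is Lech's, \cite{lech}, and the third is Teissier's Minkowski inequality. Also, if $v(J)\geq v(I)$ for each of the finitely many Rees valuations $v$ of $I$, then $J$ lies in the integral closure of $I$, and so $e(I)\leq e(J)$. See \cite{hs}.

\begin{lemma}\label{fitting}
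Let $1\leq r<n$, or $r=n=1$. Let $E$ be an $\OO_n$-module with $\nu$ generators such that $L=\dim\Lambda^rE$ is finite. Then
\[
e(\Fitt_{r-1}E)\leq C\,\nu^{n-r}L,
\]
where $C$ depends only on $n$.
\end{lemma}
\begin{proof}
For $n=1$ we have $e(\Fitt_0E)=L$. So let $r<n$. The ideal $F=\Fitt_{r-1}E$ defines the support of $M=\Lambda^rE$, and we may assume that $M\neq0$.

Let $v$ be a Rees valuation of $F$, with valuation ring $V$ and uniformiser $t$. Write
\[
E\otimes V=\bigoplus_{j=1}^\nu V/(t^{a_j}),\qquad\infty\geq a_1\geq\dots\geq a_\nu\geq0,
\]
where $a_j=a_j(v)$. Then
\begin{equation}\label{divisors}
v(F)=\sum_{j\geq r}a_j,\qquad M\otimes V=\bigoplus_{j\geq r}\bigl(V/(t^{a_j})\bigr)^{\binom{j-1}{r-1}}.
\end{equation}

Choose $g_1,g_2,\ldots\in M$ in turn so that, for every Rees valuation, the annihilator of $g_i$ in $(M/\langle g_1,\dots,g_{i-1}\rangle)\otimes V$ equals the annihilator of this whole module. This is possible because it only requires $g_i$ to avoid finitely many proper complex subspaces of $M$. Let $I_i\subseteq\OO_n$ be the annihilator of $g_i$ in $M/\langle g_1,\dots,g_{i-1}\rangle$. Then $\sum_i\dim\OO_n/I_i\leq L$.

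We claim that $v(I_i)\geq a_j$ whenever $i\leq\binom jr$. We may suppose that $a_j>0$. By (\ref{divisors}), the module $t^{a_j-1}(M\otimes V)$ needs at least $\binom jr$ generators. As $V$ is a principal ideal domain, it cannot be contained in a module with $i-1$ generators. So $t^{a_j-1}$ does not annihilate $(M/\langle g_1,\dots,g_{i-1}\rangle)\otimes V$, and the claim follows from the choice of $g_i$.

For $r\leq j\leq\nu$ let $J_j$ be an ideal of least colength among the $I_i$ with $\binom{j-1}r<i\leq\binom jr$. Call this colength $\ell_j$. Then
\[
\sum_j\binom{j-1}{r-1}\ell_j\leq L,\qquad v\Bigl(\prod_jJ_j\Bigr)\geq v(F)\quad\mbox{for every }v.
\]
Using (\ref{lech}) and then H\"older's inequality, we obtain
\[
e(F)\leq e\Bigl(\prod_jJ_j\Bigr)\leq n!\Bigl(\sum_j\ell_j^{1/n}\Bigr)^n
\leq n!\,L\left(\sum_{j=r}^\nu\binom{j-1}{r-1}^{-1/(n-1)}\right)^{n-1}.
\]
Since $\binom{j-1}{r-1}\geq(j/r)^{r-1}$ and $r<n$, the last sum is at most $C\nu^{(n-r)/(n-1)}$.
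\end{proof}

\begin{lproof}{of Theorem \ref{main}}
(i) If $m<\kappa$, then both bounds follow from Theorem~\ref{linear}. So let $m\geq\kappa$. For ideals of $A$ we let $e$ denote the sum of the multiplicities on the branches.

Put $F=\Fitt^\OO_{\kappa-1}(A)$ and $K_k=\Ann_\OO T_k$. By Theorem~\ref{filtration}, the product $K_2\cdots K_{\kappa-1}F$ annihilates $N(f)$. Hence (\ref{normal}) and (\ref{lech}) give
\begin{equation}\label{split}
\tau(f)\leq(c+1)\,e(K_2\cdots K_{\kappa-1}FA)\leq C\Bigl(e(FA)+\sum_{k=2}^{\kappa-1}e(K_kA)\Bigr).
\end{equation}

The $H_k$-module $T_k$ has $k(c+1)$ generators, so $\OO/K_k$ embeds in $T_k^{k(c+1)}$. The $\OO$-module $A$ has $m$ generators. For $k<\kappa$, Theorem~\ref{taumu} therefore gives
\[
e(K_kA)\leq n!\,m\dim\OO/K_k\leq Cm\,\mu_k^{alt}(f).
\]
These terms occur only when $n\geq2$, and then $m\leq m^{n+1-\kappa}$.

Now consider $FA$. Write $y_1$ for the class of $y$ in $A$. In $A[y]$ the polynomials $W,G_1,\dots,G_c$ are divisible by $y-y_1$. Let $E$ be $A[y]$ modulo their quotients by $y-y_1$. Then $E$ has $m-1$ generators over $A$, and evaluation at $y_1$ gives a splitting $A\otimes_\OO A\cong A\oplus E$. Fitting ideals commute with base change, so
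\[
FA=\Fitt^A_{\kappa-2}E.
\]
By Lemma~\ref{wedge}, $\Lambda_A^{\kappa-1}E$ is the ring of functions on $\D^\kappa(f)$ which are symmetric in $y_2,\dots,y_\kappa$. This has dimension $\kappa\lambda(f)$. Applying Lemma~\ref{fitting} on each branch, with $r=\kappa-1$, we get
\[
e(FA)\leq Cm^{n+1-\kappa}\lambda(f).
\]
Substituting in (\ref{split}) proves the first bound. The second follows because $m^\kappa\leq\kappa^\kappa\lambda(f)$, by (\ref{lambdam}).

\medskip
(ii) Here $p=\kappa c$. If $m<\kappa$, then $\lambda=0$ and (i) applies. If $m\geq\kappa$, then (\ref{mui}) reads
\[
\mu_I=\sum_{k=2}^{\kappa-1}\mu_k^{alt}+\lambda-\binom{s-1}{\kappa-1}.
\]
For $s>\kappa$ we have $\binom{s-1}{\kappa-1}=\frac\kappa s\binom s\kappa\leq\frac\kappa{\kappa+1}\lambda$, so $\lambda\leq(\kappa+1)\mu_I$. For $s\leq\kappa$ we have $\lambda\leq\mu_I+1$.

Thus (ii) follows from (i) unless $s\leq\kappa$ and $\mu_I=0$. In that case $\lambda=1$, $s=m=\kappa$, and $\mu_k^{alt}=0$ for $k<\kappa$. The space $\D^\kappa(f)$ has length $\kappa!$ and has $\kappa!$ points, so it is reduced and $\tau_\kappa=0$. Theorem~\ref{taumu} and Corollary~\ref{sum} now give $\tau(f)=0$.

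\medskip
(iii) Put $d=n_{\kappa-1}$, so that $0<d<c$. Take coordinates $v_1,\dots,v_{\kappa-1}\in\C^c$ and $z\in\C^d$. For $b\geq1$ consider the multi-germ of inclusions defined by
\[
h_i=v_i\quad(i<\kappa),\qquad h_\kappa=v_1+\dots+v_{\kappa-1}-(z_1^b,z_2,\dots,z_d,0,\dots,0).
\]
Any $\kappa-1$ branches are transverse, and all $\kappa$ meet only at $0$. So $f$ is finitely $\AA$-determined, and $\mu_I(f)=1$ by (\ref{mui}). In (\ref{imm}), the last component of $a_\kappa-\sum_{i<\kappa}a_i$ defines a surjection from $N(f)$ to $\OO/(h_1,\dots,h_\kappa)$. Hence $\tau(f)\geq b$.

\medskip
(iv) For each large $m$ we construct a mono-germ of multiplicity $m$ with
\[
\mu_I+\lambda\leq Cm^\kappa,\qquad\tau\geq m^{n+1}/C.
\]
Identify $\C^p$ with the space of $c$-tuples $u(t)$ of polynomials in which the first $\kappa c-p$ entries have degree less than $\kappa-1$, and the others have degree less than $\kappa$. For general linear forms $L_0,\dots,L_{\kappa-2}$ on $\C^p$ put
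\[
X=\Bigl\{(u,y)\in\C^p\times\C:\ u(y)=0,\quad y^m=\sum_iL_i(u)y^i\Bigr\},
\]
and let $f:(X,0)\to(\C^p,0)$ be the projection. Writing $u(t)=(t-y)g(t)$, with $g\in\C^n$, makes $X$ a hypersurface in $\C^n\times\C$. It is non-singular at $0$, since $g\mapsto L_0(tg)$ is non-zero. Thus $f$ is a mono-germ of corank $1$ and multiplicity $m$.

For $k\geq\kappa$ the condition $Q_k\mid u$ is equivalent to $u=0$. So $\D^k(f)$ lies over $0$, and $\lambda=\dim\Lambda^\kappa(\C[y]/(y^m))=\binom m\kappa$.

For $k<\kappa$ write $u=Q_k(t)\gamma(t)$, with $\gamma\in\C^{n_k}$. Then $\D^k(f)\subset\C^{n_k}\times\C^k$ is defined by the $k$ coefficients of the remainder of $t^m-\sum L_i(u)t^i$ modulo $Q_k(t)$. Where $u\neq0$ these equations are submersive as functions of $L_0,\dots,L_{k-1}$. Where $u=0$ their only solution is the origin. By Sard's theorem, $\D^k(f)$ is an ICIS of dimension $n_k$ for general $L_i$. Hence $f$ is finitely $\AA$-determined.

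These $k$ equations are affine linear in $\gamma$. At $y_1=\dots=y_k=0$ their linear part is $\gamma\mapsto-(L_i(t^k\gamma))_{i<k}$, which has maximal rank. If $n_k\geq k$, then $\D^k(f)$ is non-singular. Otherwise Cramer's rule eliminates $\gamma$, leaving an ICIS in $(\C^k,0)$ defined by polynomials of degree at most $Cm$. By the L\^e--Greuel formula and B\'ezout's theorem its Milnor number is at most $Cm^k$. Therefore $\mu_I+\lambda\leq Cm^\kappa$.

It remains to bound $\tau$ from below. The ring $A$ is free of rank $m$ over $\C\{g\}$. So, for $D\geq1$, the quotient $\overline{A}=A/(g)^D$ has dimension $m\binom{D+n-1}n$. A form of degree $j$ on $\C^p$ pulls back to a polynomial which is homogeneous of degree $j$ in $g$ and has degree at most $j$ in $y$. The image of $\OO$ in $\overline{A}$ therefore has dimension at most $D\binom{D+n-1}n$. Reducing $\theta(f)\cong A^p$ and $\theta_n\cong A^n$ modulo $(g)^D$, we conclude that
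\[
\tau(f)\geq(pm-nm-pD)\binom{D+n-1}n.
\]
The choice $D=\lfloor cm/2p\rfloor$ gives $\tau(f)\geq m^{n+1}/C$.
\end{lproof}

\begin{example}
For $(n,p)=(2,4)$ the construction includes, up to a change of coordinates,
\[
f(x,y)=(x,\,xy,\,y^m,\,y^{m+1}).
\]
A stable perturbation has $\mu_I=\binom m2$ double points, whereas $\tau(f)$ grows like $m^3$.
\end{example}

When $\kappa=2$ the filtration is not needed, and the corank can be arbitrary. Let $K$ be the kernel of the multiplication $A\otimes_\OO A\to A$, and put $\delta(f)=\frac12\dim K$. For $p=2n$ this is the number of double points of a stable perturbation, by the formula of Artin and Nagata, \cite{an}; see also \cite{nst}.

\begin{theorem}\label{anycorank}
Let $p\geq2n$. For every finitely $\AA$-determined multi-germ $f:(\C^n,\underline{z})\to(\C^p,0)$, of any corank,
\[
\tau(f)\leq C\,\delta(f)^{(n+1)/2}.
\]
\end{theorem}
\begin{proof}
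Away from $0$ the map is an embedding, so $\delta(f)$ is finite. From $A\otimes_\OO A\cong A\oplus K$ we get $2\delta(f)\geq m^2-m$. Also $K\cong A\otimes_\OO(A/f^*\OO)$, which has $m-1$ generators over $A$. Thus
\[
I=\Fitt_0^AK=\Fitt_0^\OO(A/f^*\OO)\,A\subseteq f^*\OO.
\]
It follows that $I\theta(f)\subseteq\omega f(\theta_p)$. By Lemma~\ref{fitting} with $r=1$,
\[
\tau(f)\leq p\,e(I)\leq Cm^{n-1}\delta(f)\leq C\delta(f)^{(n+1)/2}.
\]
\end{proof}

\section{Concluding remarks}

\begin{remark}
The exponent $(n+1)(p-n)/p$ in Theorem~\ref{main} becomes $1$ at $p=n+1$, in agreement with Mond's conjecture. The theorem does not cover that case, because Lemma~\ref{fitting} would be needed with $r=n$. For $p=n+1$ we obtain (\ref{mond}) only when $m\leq n$, from Theorem~\ref{linear}.
\end{remark}

\begin{remark}
For $mc<p$, Theorem~\ref{linear} and its example place the supremum of $\tau/\mu_I$, over unstable germs of multiplicity $m$, between $((c+1)/2)^{m-2}$ and $c^{m-2}$. We have not determined its exact value, nor the best constants in Theorem~\ref{main}.
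\end{remark}

\begin{remark}
The modules $\Lambda^k_\OO A$ are defined in every corank, and Lemma~\ref{fitting} applies to arbitrary modules. Together with Theorem~\ref{anycorank}, this suggests that the exponent $(n+1)/\kappa$ may be valid for all coranks in the nice dimensions with $p\geq n+2$. A proof along the present lines would need substitutes for Theorems~\ref{filtration} and \ref{taumu} when the multiple point spaces are not complete intersections.
\end{remark}

\end{document}
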